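\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Intersection density of Poisson flats]{Maximizers Of The Intersection Density Of Poisson Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection densities of a stationary Poisson process of flats in $\R^d$, of given intensity, depend on the distribution of the directions of the flats. We determine their maxima, for every order and every $d$, in all but finitely many codimensions. The second order density is also maximized in codimension two.
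\end{abstract}
\maketitle

\section{Introduction}

Let $1\le m\le d/2$, and let $G(d,m)$ be the space of $m$-dimensional linear subspaces of $\R^d$. For $E_1,\dots,E_r\in G(d,m)$ with $rm\le d$, write $[E_1,\dots,E_r]$ for the $rm$-dimensional volume of the parallelepiped spanned by orthonormal bases of these subspaces. For a probability measure $Q$ on $G(d,m)$ put
\begin{equation}
\Phi_r(Q)=\int [E_1,\dots,E_r]\,dQ(E_1)\cdots dQ(E_r),
\qquad
\A_r(d,m)=\max_Q\Phi_r(Q).
\end{equation}

Consider a stationary Poisson process of flats of codimension $m$, with intensity $\gamma$, whose normal spaces have distribution $Q$. The $r$-fold intersections of its flats form a process of intensity $\gamma^r\Phi_r(Q)/r!$, called the intersection density of order $r$; see \cite{SW},\cite{HTW}. When $2m<d$, a multiple of $\Phi_2(Q)$ also measures the proximity of a Poisson process of $m$-dimensional flats \cite{schneider}.

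Which $Q$ produces the most intersections? The question goes back to Davidson \cite{davidson} and to Janson and Kallenberg \cite{JK}. For hyperplanes, Thomas \cite{thomas} proved that the rotation invariant measure is optimal. Mecke and Thomas \cite{MT} found that this can fail in higher codimension. Mecke \cite{mecke1},\cite{mecke2} and Keutel \cite{keutel} treated the case in which $m\ge2$ divides $d$, where $\A_2(d,m)=1-m/d$. The general problem has remained open; see \cite{spodarev} and the notes to Chapter~4 of \cite{SW}. To our knowledge, the maximum has not been found for any pair with $m\nmid d$.

\begin{theorem}\label{thm:main}
Let $m\ge10^5$, $d\ge 2m$, and $a=\lfloor d/m\rfloor$. Then
\begin{equation}\label{eq:main}
\A_2(d,m)=
\begin{cases}
\dfrac{a-1}{a} & \text{if $m\nmid d+1$},\\[10pt]
\sqrt{\dfrac{a-1}{a+1}} & \text{if $m\mid d+1$}.
\end{cases}
\end{equation}
\end{theorem}

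Thus as $d$ runs from one multiple of $m$ to the next, the maximum increases only in the last two steps. The first value in \eqref{eq:main} is attained by the \emph{orthogonal configuration}, the uniform measure on $a$ mutually orthogonal subspaces. If $m\mid d+1$, there is an orthogonal decomposition
\[
\R^d=L\oplus W_0\oplus\cdots\oplus W_a,\qquad \dim L=a,\quad \dim W_i=m-1.
\]
Let $V_0,\dots,V_a$ be the lines through the vertices of a regular simplex centered at the origin of $L$. We call the uniform measure on the subspaces $E_i=V_i\oplus W_i$ a \emph{simplicial configuration}. Since $[E_i,E_j]=(1-a^{-2})^{1/2}$ for $i\ne j$, it attains the second value.

\begin{theorem}\label{thm:unique}
If $m\ge10^5$, $d\ge2m$, and $m\mid d+1$, then every maximizer of $\Phi_2$ is a simplicial configuration.
\end{theorem}

The same two configurations are optimal for intersections of all orders.

\begin{theorem}\label{thm:higher}
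Let $m\ge10^5$ and $2\le r\le a=\lfloor d/m\rfloor$. Then
\begin{equation}\label{eq:higher}
\A_r(d,m)=
\begin{cases}
\dfrac{a!}{(a-r)!\,a^r} & \text{if $m\nmid d+1$},\\[12pt]
\dfrac{a!}{(a+1-r)!}\Big(\dfrac{a+1-r}{a^r(a+1)^{r-1}}\Big)^{1/2} & \text{if $m\mid d+1$}.
\end{cases}
\end{equation}
\end{theorem}

Codimension two, which includes the smallest open case $(d,m)=(5,2)$, behaves differently.

\begin{theorem}\label{thm:two}
$\A_2(d,2)=1-2/d$ for every $d\ge4$, whether even or odd.
\end{theorem}

Theorem~\ref{thm:two} follows quickly from the existence of five equi-isoclinic planes in $\R^5$, which is due to Et-Taoui \cite{ettaoui}. Since $3/5>1/\sqrt3$, it shows that \eqref{eq:main} requires some restriction on $m$. The threshold $10^5$ has not been optimized. We do not settle the cases $3\le m<10^5$, nor the orders $r\ge3$ for $m=2$ and odd $d$.

The proof of Theorem~\ref{thm:main} uses Zykov's symmetrization \cite{zykov}, in the weighted form by which Motzkin and Straus \cite{MS} proved Tur\'an's theorem. A related phenomenon occurs for lines, where orthonormal bases maximize the mean of a high power of the angle \cite{LM}. The argument has three parts.
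\newline
(i) The bound holds for measures with at most $a+1$ atoms, together with a stability estimate. This is proved in \S\ref{sec:few}.
\newline
(ii) Replace $[E,F]$ by zero whenever $E$ and $F$ overlap substantially. For the truncated functional, symmetrization converts a maximizer of $\Phi_2$ into a measure with at most $a+1$ atoms. This is done in \S\S\ref{sec:prelim} and \ref{sec:symm}.
\newline
(iii) The error caused by truncation is a small fraction of the amount by which the truncated functional falls short of the bound. This is shown in \S\S\ref{sec:close} and \ref{sec:ID}, by means of the stability estimate. All constants are independent of $a$.

\medskip
\noindent
{\bf Notation:}\
From now on $m\ge2$. $P_E$ is the orthogonal projection onto $E$, and operators carry the Hilbert--Schmidt inner product and norm. The principal angles between $E,F\in G(d,m)$ are $\theta_1\le\dots\le\theta_m$. We use four kernels:
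\begin{align*}
b(E,F)&=[E,F]=\prod_k\sin\theta_k, & c&=1-b,\\
h(E,F)&=\tr (P_EP_F)=\sum_k\cos^2\theta_k, & g&=c-h/m.
\end{align*}
The letters $x,y$ denote finite nonnegative measures on $G(d,m)$, and $|x|$ is the total mass. For any kernel $k$ we write $k(E,y)=\int k(E,F)\,dy(F)$ and $k(x,y)=\int k(E,y)\,dx(E)$, and abbreviate $k(E_i,E_j)$ to $k_{ij}$. Finally,
\[
\Lambda(x)=2|x|-c(x,x).
\]

\section{Inequalities for principal angles}\label{sec:ineq}

\begin{lemma}\label{lem:basic}
One has $0\le g\le c\le 1$ and $h\le (h+2)c$. For any finite collection of pairs of subspaces,
\begin{equation}\label{eq:sumh}
\min\Big(1,\sum h\Big)\le 4\sum c.
\end{equation}
\end{lemma}

\begin{proof}
The arithmetic--geometric mean inequality gives $b\le(1-h/m)^{m/2}$. Hence $b\le1-h/m$, and also $b\le e^{-h/2}\le 2/(h+2)$. This proves the first two assertions. If $\sum c\ge\frac12$ then \eqref{eq:sumh} is trivial. Otherwise $h\le 2c/(1-c)\le4c$ for each pair.
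\end{proof}

The next identity is a form of the standard frame potential bound.

\begin{lemma}\label{lem:trace}
Let $M_x=\int P_E\,dx(E)$. Then
\begin{equation}\label{eq:polar}
\frac dm-|x|-|y|+c(x,y)=\frac1m\langle M_x-I,M_y-I\rangle+g(x,y).
\end{equation}
In particular,
\begin{equation}\label{eq:trace}
\frac dm-\Lambda(x)=\frac1m\|M_x-I\|^2+g(x,x).
\end{equation}
\end{lemma}

\begin{proof}
Expand, using $\tr M_x=m|x|$ and $\langle M_x,M_y\rangle=h(x,y)$.
\end{proof}

Thus $\Lambda\le d/m$. Since $\Lambda(tQ)=2t-t^2(1-\Phi_2(Q))$, it follows that $\A_2(d,m)\le1-m/d$ and that
\begin{equation}\label{eq:homog}
\max_x\Lambda(x)=\frac1{1-\A_2(d,m)}.
\end{equation}
The maximizers of $\Lambda$ are the maximizers of $\Phi_2$, multiplied by the constant \eqref{eq:homog}.

\begin{lemma}\label{lem:compress}
Let $V\subset E$ and $V'\subset F$ have equal dimensions, and set $w=h(E,F)-\tr(P_VP_{V'})$. Then $w\ge0$ and
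\[
[V,V']\ge (1+\tfrac12w)\,[E,F].
\]
\end{lemma}

\begin{proof}
Let $s_k$ and $s_k'$ be the singular values of $P_EP_F$ and of $P_VP_{V'}=P_VP_EP_FP_{V'}$, in decreasing order. Then $s'_k\le s_k$, and $w=\sum_k(s_k^2-s_k'^2)\ge0$. The function $t\mapsto(1-t)e^t$ decreases on $[0,1]$, so
\[
[V,V']^2=\prod_k(1-s_k'^2)\ge e^w\prod_k(1-s_k^2)=e^w[E,F]^2.\qedhere
\]
\end{proof}

\begin{definition}
$E,F\in G(d,m)$ are \emph{close} if $h(E,F)>100$.
\end{definition}

Throughout the paper, $\eps=10^{-20}$.

\begin{lemma}\label{lem:close}
If $m\ge10^5$ and $E,F$ are close, then
\begin{equation}\label{eq:close}
b(E,F)\le\eps\, g(E,F)\,\sin^2\theta_2\,\sin^2\theta_4.
\end{equation}
\end{lemma}

\begin{proof}
Let $t=1-h/m\le1-100/m$. Since $\sum_k\sin^2\theta_k=mt$,
\[
\prod_{k\ge5}\sin\theta_k\le\Big(\frac{mt}{m-4}\Big)^{(m-4)/2}
\le e^2\,t\cdot t^{(m-6)/2}\le e^{-47}t.
\]
In particular $g=t-b\ge t/2$. Now use $2e^{-47}<\eps$ and the ordering of the angles.
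\end{proof}

For a finite family $(E_i)$ in $G(d,m)$ define its \emph{overlap} to be $\Xi=\sum_{i\ne l}h_{il}$. Here and below, such sums extend over ordered pairs. A family with small overlap fills up a large part of $\R^d$. Two subspaces which are nearly orthogonal to it must therefore nearly intersect.

\begin{lemma}\label{lem:room}
Let $E_1,\dots,E_n\in G(d,m)$ have overlap $\Xi$, and let $B=\sum_iP_{E_i}$.
\newline
{\rm(i)} $d\ge nm-\Xi$.
\newline
{\rm(ii)} Let $E,F\in G(d,m)$ and $1\le k\le m$. If subspaces $W\subset E$ and $W'\subset F$ satisfy
\[
\dim W+\dim W'\ge d-nm+\lfloor4\Xi\rfloor+k,
\]
then the $k$-th principal angle between $E$ and $F$ satisfies
\[
\sin^2\theta_k\le4\tr\big(B(P_W+P_{W'})\big).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the $nm\times nm$ Gram matrix of the union of orthonormal bases of the $E_i$. It has the same nonzero eigenvalues as $B$, and $\|\Gamma-I\|^2=\Xi$. Hence at most $\Xi$ of its eigenvalues vanish, which proves (i), and at most $4\Xi$ of them are $\le\frac12$.

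Let $\Pi$ be the spectral projection of $B$ for the interval $(\frac12,\infty)$. Then $\Pi\le2B$, and $I-\Pi$ has rank at most $d-nm+\lfloor 4\Xi\rfloor$. So the map $(u,v)\mapsto(I-\Pi)(u-v)$ on $W\times W'$ has a kernel of dimension at least $k$. On that kernel,
\begin{align*}
|u-v|^2=|\Pi u-\Pi v|^2
&\le\big(\|\Pi P_W\|^2+\|\Pi P_{W'}\|^2\big)(|u|^2+|v|^2)\\
&\le2\tr\big(B(P_W+P_{W'})\big)(|u|^2+|v|^2).
\end{align*}
The quadratic form $|u-v|^2$ on $E\times F$ has eigenvalues $1\pm\cos\theta_i$. By the minimax principle, $1-\cos\theta_k\le2\tr(B(P_W+P_{W'}))$. Finally, $\sin^2\theta_k\le2(1-\cos\theta_k)$.
\end{proof}

\section{Measures with few atoms}\label{sec:few}

$\A_2(d,m)$ is nondecreasing in $d$, and the lower bounds in Theorem~\ref{thm:main} have been established. It therefore suffices to treat the two largest dimensions belonging to each $a$. In \S\S\ref{sec:few}--\ref{sec:ID} we assume that
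\begin{equation}
m\ge10^5,\qquad a\ge2,\qquad d=(a+1)m-\nu,\qquad \nu\in\{1,2\}.
\end{equation}
Let $\mu$ be the right-hand side of \eqref{eq:main}, and $N_0=1/(1-\mu)$. Thus
\begin{equation}\label{eq:N0}
N_0=a\ \text{ if }\nu=2,\qquad
N_0=\frac{a+1+\sqrt{a^2-1}}2\ge a+\frac13\ \text{ if }\nu=1.
\end{equation}
By \eqref{eq:homog}, our goal is the inequality $\Lambda\le N_0$.

\begin{proposition}\label{prop:few}
Let $y=\sum_{i=0}^a y_i\delta_{E_i}\neq0$, with $y_i\ge0$, and define
\[
D(y)=N_0-\Lambda(y),\qquad \sigma(y)=\min_{i\ne l}\,y_iy_lb_{il}.
\]
{\rm(i)} $D(y)\ge0$.
\newline
{\rm(ii)} For each $j$ there is a subspace $W_j\subset E_j$ of dimension $m-\nu$ such that
\[
\sigma(y)\sum_{i\ne j}\tr(P_{E_i}P_{W_j})\le D(y).
\]
{\rm(iii)} If $\nu=1$ and $D(y)=0$, then $y/|y|$ is a simplicial configuration.
\end{proposition}

\begin{proof}
The summation map $E_0\times\dots\times E_a\to\R^d$ annihilates some subspace $Z$ of dimension $\nu$. Choose $V_i\subset E_i$ of dimension $\nu$ containing the $i$-th component of $Z$. The summation map on $V_0\times\dots\times V_a$ still annihilates $Z$, so $L=\sum_iV_i$ has dimension at most $\nu a$. Put $p_i=y_i/|y|$. The operator $\sum_ip_iP_{V_i}$ has trace $\nu$ and range in $L$. Hence
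\begin{equation}\label{eq:frame}
\sum_{i,l}p_ip_l\tr(P_{V_i}P_{V_l})\ge\frac{\nu}{a}.
\end{equation}
If $\nu=2$, then $[V_i,V_l]\le1-\frac12\tr(P_{V_i}P_{V_l})$, and so $\sum p_ip_l[V_i,V_l]\le1-1/a$. If $\nu=1$, then $[V_i,V_l]^2=1-\tr(P_{V_i}P_{V_l})$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Big(\sum_{i\ne l}p_ip_l[V_i,V_l]\Big)^2\le\Big(1-\sum_ip_i^2\Big)\Big(1-\frac1a\Big)\le\frac{a-1}{a+1}.
\end{equation}
In either case $\sum p_ip_l[V_i,V_l]\le\mu$, and consequently
\[
2|y|-|y|^2+\sum_{i\ne l}y_iy_l[V_i,V_l]\le N_0.
\]
Let $w_{il}=h_{il}-\tr(P_{V_i}P_{V_l})$. Lemma~\ref{lem:compress} now gives
\begin{equation}\label{eq:deficit}
D(y)\ge\sum_{i\ne l}y_iy_l\big([V_i,V_l]-b_{il}\big)\ge\frac12\sum_{i\ne l}y_iy_lb_{il}w_{il}.
\end{equation}
This proves (i). Let $W_j$ be the orthocomplement of $V_j$ in $E_j$. Then $w_{ij}\ge\tr(P_{E_i}P_{W_j})$, and (ii) follows.

Suppose that $\nu=1$ and $D(y)=0$. Equality in \eqref{eq:frame} and \eqref{eq:CS} forces $p_i=1/(a+1)$, $\dim L=a$, and
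\begin{equation}\label{eq:tight}
\sum_iP_{V_i}=\frac{a+1}aP_L.
\end{equation}
Unit vectors spanning the $V_i$ then have Gram matrix $\frac{a+1}a(I-zz^{T})$ for some unit vector $z\in\R^{a+1}$, and inspection of the diagonal shows that $z_i^2=1/(a+1)$. After changes of sign, these unit vectors are the vertices of a regular simplex. By \eqref{eq:deficit}, $b_{il}=[V_i,V_l]>0$ and $w_{il}=0$ for $i\ne l$. So each $W_j$ is orthogonal to all $E_i$ with $i\ne j$.
\end{proof}

\section{First properties of maximizers}\label{sec:prelim}

Fix a maximizer $x$ of $\Lambda$; one exists by compactness and \eqref{eq:homog}. Let $X$ be its support, and let $N=\Lambda(x)$. We know that $N\ge N_0\ge a$, and so by \eqref{eq:trace},
\begin{equation}\label{eq:xdefect}
\frac1m\|M_x-I\|^2+g(x,x)\le1.
\end{equation}

\begin{lemma}\label{lem:EL}
$c(E,x)=1$ for every $E\in X$, and $|x|=N$. Moreover, for all $E,F,E'\in X$,
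\begin{equation}\label{eq:triangle}
b(E,E')\le2b(E,F)+2b(F,E').
\end{equation}
\end{lemma}

\begin{proof}
For bounded Borel functions $\phi$ and small real $t$,
\[
\Lambda((1+t\phi)x)=N+2t\int\phi(E)\big(1-c(E,x)\big)\,dx(E)-t^2c(\phi x,\phi x).
\]
The linear term must vanish. Since $c$ is continuous, $c(\cdot,x)=1$ on $X$, and therefore $N=|x|$. Furthermore $c(\phi x,\phi x)\ge0$. Approximating point masses, we find that $c$ is a positive semidefinite kernel on $X$. As $c(E,E)=1$, there are unit vectors $u_E$ in a Hilbert space with $c(E,F)=\langle u_E,u_F\rangle$. Then $2b(E,F)=|u_E-u_F|^2$, and \eqref{eq:triangle} follows.
\end{proof}

\section{Truncation and symmetrization}\label{sec:symm}

Define $\tilde b(E,F)=0$ if $E,F$ are close, and $\tilde b(E,F)=b(E,F)$ otherwise. Let $\tilde c=1-\tilde b\ge c$, and $\tilde\Lambda(y)=2|y|-\tilde c(y,y)\le\Lambda(y)$. If $E$ and $F$ are close, then
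$\tilde c(E,E)=\tilde c(E,F)=\tilde c(F,F)=1$. Therefore $\tilde\Lambda$ is affine with respect to transfer of mass between them:
\begin{equation}\label{eq:affine}
\tilde\Lambda\big(y+t(\delta_F-\delta_E)\big)=\tilde\Lambda(y)-2t\big(\tilde c(F,y)-\tilde c(E,y)\big).
\end{equation}

\begin{lemma}\label{lem:zykov}
There is a finitely supported measure $y$ on $X$, no two distinct atoms of which are close, with the following properties:
\begin{gather}
\tilde c(F,y)\ge1\ \text{ for every }F\in X,\label{eq:KKT}\\
\tilde c(E,y)=c(E,y)=1\ \text{ for every atom $E$ of }y,\label{eq:row}\\
|y|=\Lambda(y)=\tilde\Lambda(y)\ge N-\eps.\label{eq:near}
\end{gather}
\end{lemma}

\begin{proof}
Call a finitely supported measure on $X$ separated if no two distinct atoms are close. If two atoms are close, then by \eqref{eq:affine} the whole mass of one of them can be moved to the other without decreasing $\tilde\Lambda$. Repeating this produces a separated measure.

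Distinct atoms $E,F$ of a separated measure satisfy $\|P_E-P_F\|^2\ge2(m-100)$, so their number is bounded, and separation is preserved under limits. On separated measures $\tilde\Lambda=\Lambda$, which is continuous, and is negative when the total mass is large. Hence some separated measure $y$ maximizes $\tilde\Lambda$ among all finitely supported measures on $X$. Variation of the mass at a single point gives \eqref{eq:KKT} and \eqref{eq:row}, whence $\Lambda(y)=|y|$.

Place mass $N/n$ at each of $n$ independent random points with law $x/N$. The expected value of $\tilde\Lambda$ on this measure tends to $\tilde\Lambda(x)$ as $n\to\infty$. Therefore, by \eqref{eq:close} and \eqref{eq:xdefect},
\[
\tilde\Lambda(y)\ge\tilde\Lambda(x)=N-(b-\tilde b)(x,x)\ge N-\eps g(x,x)\ge N-\eps.\qedhere
\]
\end{proof}

Fix such a measure $y=\sum_iy_i\delta_{E_i}$. Equation \eqref{eq:row} reads
\begin{equation}\label{eq:rows}
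1-y_i=\sum_{l\ne i}y_lc_{il}.
\end{equation}
In particular $y_i\le1$. By \eqref{eq:trace} and \eqref{eq:near},
\begin{equation}\label{eq:ydefect}
\frac1m\|M_y-I\|^2+g(y,y)\le2.
\end{equation}

\begin{lemma}\label{lem:count}
The measure $y$ has either $a$ or $a+1$ atoms, and their overlap is at most $15000$.
\end{lemma}

\begin{proof}
There are at least $a$ atoms, since $y_i\le 1$ and $|y|\ge a-\eps$. For distinct atoms, Lemma~\ref{lem:basic} gives $h\le102c$, and hence $g\ge c/2$. So by \eqref{eq:rows} and \eqref{eq:ydefect},
\[
\sum_iy_i(1-y_i)=\sum_{i\ne l}y_iy_lc_{il}\le4.
\]
Call an atom heavy if $y_i\ge\frac12$, and light otherwise. The light atoms have total mass at most $8$, so at least $a-8$ atoms are heavy.

Consider the $a+2$ atoms of greatest mass, or all atoms if there are fewer. At most $10$ of these are light. In the sum $\sum_{i\neq l}c_{il}$ over this family, pairs of heavy atoms contribute at most $16$. Mixed pairs contribute at most $40$, by \eqref{eq:rows}, and pairs of light atoms contribute at most $90$. Thus the family has overlap at most $102\cdot146<15000$. By Lemma~\ref{lem:room}(i), any $a+2$ subspaces have overlap at least $m+\nu$. So the family has at most $a+1$ members.
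\end{proof}

Write $y=\sum_{i=0}^ay_i\delta_{E_i}$, where $y_0$ is the smallest weight. If there are only $a$ atoms, take $y_0=0$ and let $E_0$ be a repetition of one of them. Then \eqref{eq:rows} holds for all $0\le i\le a$. Put
\[
D=D(y)=N_0-|y|,\qquad \sigma=\sigma(y).
\]
Proposition~\ref{prop:few} and \eqref{eq:near} show that $0\le D\le\eps$.

\begin{lemma}\label{lem:weights}
$y_i\ge\frac25$ for every $i\ge1$. If $\sigma<\frac18$, then $\nu=2$, and the indices $1,\dots,a$ can be arranged so that $\sigma=y_0y_1b_{01}$.
\end{lemma}

\begin{proof}
The nonnegative numbers $1-y_i$ have sum $a+1-N_0+D\le1+\eps$, and $1-y_0$ is the largest of them. This gives the first assertion. It also shows that for distinct $i,l\ge1$,
\[
(1-y_i)+(1-y_l)\le\tfrac23(1+\eps)\le\tfrac34.
\]
If $\nu=1$, then by \eqref{eq:N0} the same bound holds for all distinct $i,l\ge0$. For any pair satisfying it, labelled so that $y_i\ge y_l$, we have $y_i\ge\frac12$, while \eqref{eq:rows} gives $y_lb_{il}\ge y_i+y_l-1\ge\frac14$. Thus $y_iy_lb_{il}\ge\frac18$ for such pairs.
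\end{proof}

\section{Rigidity of close pairs}\label{sec:close}

For $F\in X$ define the \emph{excess}
\begin{equation}
\xi(F)=\tilde c(F,y)-1\ge0.
\end{equation}
The following estimate is the main point of the proof.

\begin{proposition}\label{prop:rigid}
If $F\in X$ is close to $E_j$, then
\begin{equation}\label{eq:rigid}
y_j\,b(F,E_j)\le10^5\eps\,\big(\xi(F)+D\big)\,g(F,E_j).
\end{equation}
\end{proposition}

Fix $F$ and $j$. Write $\xi=\xi(F)$ and $\eta=\xi+D$, and let $\theta_k$ be the principal angles between $F$ and $E_j$. We bound $\theta_2$ and $\theta_4$ separately. The first bound is useful when $\sigma$ is small, the second when it is not.

\begin{lemma}\label{lem:two}
$y_j\sin^2\theta_2\le10^3(\eta+\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $\eta+\sigma<10^{-3}$. By Lemma~\ref{lem:weights}, $\nu=2$ and $\sigma=y_0y_1b_{01}$. Define
\[
\alpha=\sum_{i\ge2}(1-y_i)=y_0+y_1-1+D,\qquad
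\rho_l=\sum_{i\ge2}y_ic_{il}\quad(l=0,1).
\]
For $\{l,l'\}=\{0,1\}$, equation \eqref{eq:rows} becomes $\alpha+\rho_l=y_{l'}b_{01}+D$. Since $\frac25\le y_1\le 1$, it follows that
\begin{equation}\label{eq:alpha}
\alpha+\rho_1\le\tfrac52\sigma+D,\qquad y_l\rho_l\le\sigma+D\quad(l=0,1).
\end{equation}
Using \eqref{eq:rows} once more,
\[
\sum_{\substack{i,l\ge1\\ i\ne l}}c_{il}\le\frac{25}4\sum_{\substack{i,l\ge1\\ i\ne l}}y_iy_lc_{il}\le\frac{25}4(\rho_1+\alpha)<\frac1{16}.
\]
By \eqref{eq:sumh}, the family $E_1,\dots,E_a$ has overlap less than $\frac14$.

Let $J=\{1,\dots,a\}\setminus\{\max(j,1)\}$. Apply Lemma~\ref{lem:room}(ii) to the $a-1$ subspaces indexed by $J$, with $W=E_j$, $W'=F$, and $k=2$. This is permitted, because $d-(a-1)m+2=2m$. Together with \eqref{eq:sumh}, the bound $\sin^2\theta_2\le1$, and $y_i\ge\frac25$, it yields
\begin{equation}\label{eq:theta2}
\sin^2\theta_2\le40\sum_{i\in J}y_i\big(c_{ij}+c(F,E_i)\big).
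\end{equation}

Suppose first that $j\ge2$. Then $\sum_{i\in J}y_ic_{ij}\le1-y_j\le\alpha$. Since $c\le\tilde c$ and $\tilde c(F,E_j)=1$, we also have $\sum_{i\in J}y_ic(F,E_i)\le1+\xi-y_j\le\xi+\alpha$. So $\sin^2\theta_2\le200(\eta+\sigma)$, by \eqref{eq:alpha}.

Suppose next that $\{j,j'\}=\{0,1\}$. Then $\sum_{i\in J}y_ic_{ij}=\rho_j$, while
\begin{align*}
\sum_{i\in J}y_ic(F,E_i)&\le1+\xi-y_j-y_{j'}\big(1-b(F,E_{j'})\big)\\
&=\eta-\alpha+y_{j'}b(F,E_{j'})
\le\eta+2y_{j'}b_{01}+2b(F,E_j).
\end{align*}
The last step uses \eqref{eq:triangle}. Multiply \eqref{eq:theta2} by $y_j$, and apply \eqref{eq:alpha} and \eqref{eq:close}, to obtain
\[
y_j\sin^2\theta_2\le40(3\sigma+2\eta)+80\eps\, y_j\sin^2\theta_2.
\]
The final term can be absorbed into the left-hand side.
\end{proof}

\begin{lemma}\label{lem:four}
If $\eta<\sigma$, then $\sin^2\theta_4\le36\eta/\sigma$.
\end{lemma}

\begin{proof}
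Let $y'=y+y_j(\delta_F-\delta_{E_j})$. By \eqref{eq:affine} and \eqref{eq:row},
\begin{equation}\label{eq:swap}
\Lambda(y')\ge\tilde\Lambda(y')=\Lambda(y)-2y_j\xi,
\end{equation}
so $D(y')\le2\eta$. By Lemma~\ref{lem:two} and \eqref{eq:close}, $y_jb(F,E_j)\le2000\eps\sigma\le\sigma/4$. Hence for $i\ne j$, \eqref{eq:triangle} gives
\[
y_iy_jb(F,E_i)\ge\tfrac12y_iy_jb_{ij}-y_jb(F,E_j)\ge\sigma/4.
\]
Thus $\sigma(y')\ge\sigma/4$.

Let $B=\sum_{i\ne j}P_{E_i}$. Proposition~\ref{prop:few}(ii), applied to $y$ and to $y'$, provides subspaces $W\subset E_j$ and $W'\subset F$, both of dimension $m-\nu$, such that
\[
\tr(BP_W)\le\eta/\sigma,\qquad \tr(BP_{W'})\le8\eta/\sigma.
\]
Since $\sigma>0$, the $E_i$ are distinct atoms of $y$. By Lemma~\ref{lem:count}, the $a$ subspaces $E_i$ with $i\ne j$ have overlap $\Xi\le15000$. Therefore
\[
2(m-\nu)\ge(m-\nu)+60004\ge d-am+\lfloor4\Xi\rfloor+4,
\]
and Lemma~\ref{lem:room}(ii) applies with $k=4$.
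\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
If $\eta\ge\sigma$, Lemma~\ref{lem:two} gives $y_j\sin^2\theta_2\le2000\eta$. If $\eta<\sigma$, the two lemmas together give
\[
y_j\sin^2\theta_2\sin^2\theta_4\le2000\sigma\cdot36\eta/\sigma\le10^5\eta.
\]
In either case \eqref{eq:rigid} follows from \eqref{eq:close}.
\end{proof}

\section{Identification of the maximum}\label{sec:ID}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bar\xi=\int\xi\,dx\ge0$. Lemma~\ref{lem:EL} gives $c(x,y)=|y|=N_0-D$, and the definition of $\xi$ gives $\tilde c(x,y)=N+\bar\xi$. Subtracting,
\begin{equation}\label{eq:balance}
(N-N_0)+D+\bar\xi=(b-\tilde b)(x,y).
\end{equation}

We claim that for every $F\in X$,
\begin{equation}\label{eq:pointwise}
(b-\tilde b)(F,y)\le10^5\eps\Big(6\xi(F)+D\sum_{j=0}^ag(F,E_j)\Big).
\end{equation}
The left-hand side is the sum of $y_jb(F,E_j)$ over those $j$ for which $E_j$ is close to $F$. The total weight of these indices is at most $\tilde c(F,y)=1+\xi(F)$. If $\xi(F)\le1$, there are at most six of them, by Lemma~\ref{lem:weights}, and \eqref{eq:pointwise} follows from Proposition~\ref{prop:rigid} since $g\le1$. If $\xi(F)>1$, then by \eqref{eq:close} the sum is at most $\eps(1+\xi(F))\le2\eps\xi(F)$. The claim is proved.

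Next, \eqref{eq:polar}, \eqref{eq:xdefect}, and \eqref{eq:ydefect} show that
\[
g(x,y)=\frac dm-N-\frac1m\langle M_x-I,M_y-I\rangle\le1+\sqrt2<3.
\]
Since $g(E_0,x)\le c(E_0,x)=1$ and $y_j\ge\frac25$ for $j\ge1$,
\[
\sum_{j=0}^ag(E_j,x)\le1+\tfrac52g(x,y)\le10.
\]
Integrate \eqref{eq:pointwise} with respect to $x$ and insert the result into \eqref{eq:balance}:
\[
(N-N_0)+D+\bar\xi\le10^6\eps\,(D+\bar\xi).
\]
All three terms on the left are nonnegative, and $10^6\eps<1$. We conclude that
\begin{equation}\label{eq:conclusion}
N=N_0,\qquad D=0,\qquad\bar\xi=0.
\end{equation}
By \eqref{eq:homog}, $\A_2(d,m)=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\nu=1$. The maximizer $x$ was arbitrary. By \eqref{eq:conclusion} and Proposition~\ref{prop:few}(iii), $y/|y|$ is a simplicial configuration, and $\xi(F)=0$ for $x$-almost every $F$. Consider any $F\in X$ with $\xi(F)=0$.

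If $F$ were close to none of the $E_j$, then we would have $\sum_jh(F,E_j)\le102\cdot\frac52\,\tilde c(F,y)=255$. The $a+2$ subspaces $F,E_0,\dots,E_a$ would have overlap at most $15510<m$, contradicting Lemma~\ref{lem:room}(i). So $F$ is close to some $E_j$. The measure $y'$ obtained by replacing $E_j$ by $F$ satisfies $\Lambda(y')\ge N_0$, by the computation \eqref{eq:swap}. Hence $y'/|y'|$ is also a simplicial configuration.

Any $a$ members of a simplicial configuration determine the remaining one. Indeed, $W_j$ is the orthocomplement of $\sum_{i\ne j}E_i$. For $i\ne j$, $V_i$ is the projection onto $E_i$ of any $E_l$ with $l\notin\{i,j\}$. These lines span $L$, and then \eqref{eq:tight} determines $V_j$. Therefore $F=E_j$. Thus $x$ is carried by $\{E_0,\dots,E_a\}$, and Proposition~\ref{prop:few}(iii) applies to $x$ itself.
\end{proof}

\section{Intersections of higher order}

\begin{lemma}\label{lem:link}
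If $r\ge3$ and $rm\le d$, then
\[
\A_r(d,m)\le\A_2(d,m)^{r-1}\,\A_{r-1}(d-m,m).
\]
\end{lemma}

\begin{proof}
Let $Q$ maximize $\Phi_r$. Varying the density of $Q$, as in Lemma~\ref{lem:EL}, shows that
\begin{equation}\label{eq:ELr}
\int[E,F_2,\dots,F_r]\,dQ(F_2)\cdots dQ(F_r)=\A_r(d,m)
\end{equation}
for every $E$ in the support of $Q$. Choose such an $E$ for which $\beta=b(E,Q)\le\Phi_2(Q)\le\A_2(d,m)$.

When $[E,F]>0$, the projection $F'$ of $F$ onto $E^\perp$ has dimension $m$, and the projection multiplies $m$-dimensional volume by $[E,F]$. Consequently
\[
[E,F_2,\dots,F_r]=[F_2',\dots,F_r']\prod_{i=2}^r[E,F_i]
\]
if all $[E,F_i]$ are positive, while the left-hand side vanishes otherwise. In particular $\beta>0$. Let $Q'$ be the image of the probability measure $\beta^{-1}[E,F]\,dQ(F)$ under $F\mapsto F'$. Then the integral in \eqref{eq:ELr} equals $\beta^{r-1}\Phi_{r-1}(Q')$.
\end{proof}

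\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Denote the right-hand side of \eqref{eq:higher} by $B_r(a)$. In the first case, it is the value of $\Phi_r$ on the orthogonal configuration. In the second case, it is the value on the simplicial configuration, because $r$ distinct vertices of the regular simplex inscribed in the unit sphere of $\R^a$ have Gram determinant $(1+\frac1a)^{r-1}(1-\frac{r-1}a)$.

In both cases $B_2(a)$ agrees with \eqref{eq:main}, and
\[
B_r(a)=B_2(a)^{r-1}B_{r-1}(a-1)\qquad(3\le r\le a).
\]
Replacing $d$ by $d-m$ lowers $a$ by one and preserves the residue of $d$ modulo $m$. The upper bound therefore follows by induction on $r$, from Theorem~\ref{thm:main} and Lemma~\ref{lem:link}.
\end{proof}

\section{On codimension two}

For $m=2$, the kernel $g$ vanishes on isoclinic pairs, that is, when $\theta_1=\theta_2$. By \eqref{eq:trace} and \eqref{eq:homog}, Theorem~\ref{thm:two} will follow once we find a measure $x$, carried by pairwise isoclinic planes, with $M_x=I$. For even $d$, put unit masses on $d/2$ mutually orthogonal planes. For odd $d$ we use the configuration of Et-Taoui \cite{ettaoui}, whose construction we recall.

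\begin{lemma}\label{lem:five}
There are five pairwise isoclinic planes in $\R^5$ whose projections have sum $2I$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. Let $s$ be the symmetric circulant $5\times5$ matrix with first row $(0,\omega,\bar\omega,\bar\omega,\omega)$. Its eigenvalues are $-2$ and numbers of the form $\omega\lambda+\bar\omega\lambda'$, where $\lambda,\lambda'$ are the two roots of $t^2+t-1$. These have squared modulus $\lambda^2+\lambda'^2-\lambda\lambda'=4$. Hence $s\bar s=ss^*=4I$.

Define a real linear operator on $\C^5=\R^{10}$ by $Sz=s\bar z$. It is symmetric, and $S^2=4I$. Its diagonal $2\times2$ blocks vanish, and its other blocks are orthogonal matrices. So $I+\frac12S$ has eigenvalues $0$ and $2$, each with multiplicity five. It is therefore the Gram matrix of five orthonormal pairs in $\R^5$. The planes which they span have projections summing to $2I$, and both principal angles between any two of them equal $\pi/3$.
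\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
It remains to treat odd $d\ge5$. Write $\R^d$ as the orthogonal sum of $\R^5$ and $(d-5)/2$ planes. Give mass $1$ to each of these planes, and mass $\frac12$ to each of the planes in Lemma~\ref{lem:five}. The resulting measure has $M_x=I$ and $g(x,x)=0$. Thus $\max\Lambda=d/2$, and $\A_2(d,2)=1-2/d$.
\end{proof}

\end{document}
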